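# The exact price of negligible cooperation in the multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noorzad, Langberg and Effros proved that the average-error sum-capacity of a multiple-access channel (MAC) with a fully informed cooperation facilitator is continuous in the facilitator's output capacities. They left the general case open. We prove that, for every discrete MAC, the whole capacity region is continuous in all four link capacities, with the optimal Hölder exponent 1/2. For a class of MACs that is generic when the output alphabet is large enough, we show that cooperation at rate δ gains exactly $\sqrt{2V_1\delta}+o(\sqrt\delta)$, with an explicit constant $V_1$. We also prove the finite-blocklength version and determine the sum-rate dispersion. An example shows that the formula can fail outside this class.

## 1. Setting and results

Logarithms are natural, and $|\cdot|$ and $\|\cdot\|$ denote $\ell^1$ norms of vectors. Let $W(y|x)$, $x=(x_1,x_2)$, be a MAC with finite alphabets and $|\mathcal X_j|\ge2$. Put $m=|\mathcal X_1||\mathcal X_2|$. Bold letters denote words of length $n$. We write $\mathbf X=(\mathbf X_1,\mathbf X_2)$ and $X_{(t)}=(X_{1t},X_{2t})$.

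We use the model of [1]. The messages $M_1,M_2$ are independent and uniform on sets of sizes $N_j=\lfloor e^{nR_j}\rfloor$.

- Encoder $j$ sends $S_j=\varphi_j(M_j)$, one of $\lfloor e^{na_j}\rfloor$ values, to the facilitator.
- It receives $Z_j=\psi_j(S_1,S_2)$, one of $\lfloor e^{nc_j}\rfloor$ values.
- It transmits a word $\mathbf X_j$ determined by $(M_j,Z_j)$.

Let $\mathscr C(a,c)$ be the average-error capacity region and $C_{\rm sum}(a,c)$ the sum-capacity. We write $a=\infty$ when the facilitator sees both messages.

For an input law $p$, let $I(p)=I(X_1X_2;Y)$. Let $C$ be the maximum of $I(q)$ over product laws $q$, and $\mathcal P^*$ the set of maximizers. Put
$$F_q(x)=D(W_x\|qW),\qquad V_1=\max_{q\in\mathcal P^*}\operatorname{Var}_qF_q,\qquad V(q)=\operatorname{Var}_{q}\log\frac{W(Y|X)}{qW(Y)}.$$
Let $V_\varepsilon$ be the minimum of $V(q)$ over $\mathcal P^*$ if $\varepsilon\le1/2$, and the maximum otherwise.

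### Previous results

The main theorem of [1] says that $C_{\rm sum}(\infty,\cdot)$ is continuous. Its proof bounds the gain at $|c|=\delta$ by $O(\delta^{1/3}\log^{2/3}(1/\delta))$. When $V_1>0$ and the input capacities are positive, a gain of order $\sqrt\delta$ is achievable [1, Theorem IV.1]. Continuity for limited $a$, as one $c_j$ tends to zero and the other stays positive, is left open there.

We will use [1, Lemma VI.2]:
$$\sigma(|c|)-\min(c_1,c_2)\le C_{\rm sum}(\infty,c)\le\sigma(|c|).\tag{1}$$
Here $\sigma(\delta)$ is the supremum of $\frac1nI(\mathbf X;\mathbf Y|U)$ over all $n$ and all laws of $(U,\mathbf X)$ with $I(\mathbf X_1;\mathbf X_2|U)\le n\delta$.

Let $N^*(n,\varepsilon,K)$ be the largest $N_1N_2$ attainable with average error $\varepsilon$ when a fully informed facilitator sends one of $K$ symbols to both encoders. Kosut, Effros and Langberg [2] proved lower bounds on $N^*$, with gain asymptotic to $\sqrt{2V_1n\log K}$ as $K\to\infty$. They gave no matching converse.

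For $K=1$, Kosut [3] proved $\log N^*\le nC+O(\sqrt n)$, with a constant that generally does not match the achievable one. Certain symmetric MACs reduce to single-user channels [4]. Tan [5, 6] recently treated the second-order asymptotics of the Gaussian MAC without cooperation. I know of no exact second-order result for a generic class of discrete MACs.

### New results

**Theorem 1.** Let $W$ be any discrete MAC, and let $a,a',c,c'\in\mathbb R^2_{\ge0}$. Put $\Delta=|c-c'|$ and $s=\max(|c|,|c'|)$. The $\ell^\infty$ Hausdorff distance between $\mathscr C(a,c)$ and $\mathscr C(a',c')$ is at most
$$|a-a'|+2\Delta+2\sqrt m\,\min\{\sqrt\Delta,\ \Delta/\sqrt s\},$$
where the last term is zero if $s=0$.

This settles the open case of [1], for the whole region. The region is locally Lipschitz away from $c=0$. At $c=0$ the exponent 1/2 is optimal, by the lower bound just quoted.

The exact results use the following conditions.

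- **(P)** Every $W(y|x)$ is positive.
- **(I)** For joint input laws $p$, the output law $pW$ determines both marginals of $p$.
- **(N)** Whenever $x_1\ne x_1'$ and $x_2\ne x_2'$, some $y$ has $W(y|x_1,x_2)W(y|x_1',x_2')\ne W(y|x_1,x_2')W(y|x_1',x_2)$.

Condition (I) holds if $W$ has rank $m$. So if $|\mathcal Y|\ge m$, all three conditions hold on an open set of channels of full measure.

**Theorem 2.** Under (P) and (I), as $c\to0$,
$$C_{\rm sum}(\infty,c)=C+\sqrt{2V_1|c|}+o(\sqrt{|c|}).$$

**Theorem 3.** Assume (P) and (I), and fix $\varepsilon\in(0,1)$. Let $\Phi$ be the standard normal distribution function.

(a) $\log N^*(n,\varepsilon,1)\le nC+\sqrt{nV_\varepsilon}\,\Phi^{-1}(\varepsilon)+o(\sqrt n)$.

(b) If $K\to\infty$ and $\log K=o(n)$, then $\log N^*(n,\varepsilon,K)\le nC+(\sqrt{2V_1}+o(1))\sqrt{n\log K}$.

If (N) also holds, both bounds are equalities.

**Theorem 4.** There is a MAC satisfying (P), with $V_1>0$, for which
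$$C_{\rm sum}(\infty,c)\ge C+2\sqrt{V_1|c|}-O(|c|).$$

Thus (I) cannot be dropped from Theorem 2. Theorems 2 and 3 do not cover, for example, the noiseless binary adder channel. We do not study maximal error.

## 2. Proof of Theorem 1

Fix $\lambda\in\mathbb R^2_{\ge0}$ with $|\lambda|=1$, and put $\Psi(a,c)=\max\{\lambda\cdot R:R\in\mathscr C(a,c)\}$. This function is nondecreasing, and it is concave by time sharing. The regions are convex and closed under decreasing the rates. It therefore suffices to bound $|\Psi(a,c)-\Psi(a',c')|$ for each $\lambda$.

Twice in this paper we minimize over finite auxiliary variables $U$. Each time, the objective and the constraint are averages of continuous functions of the conditional law given $U$. The minimum is therefore attained, by compactness and Carathéodory's theorem. Auxiliary variables are always generated independently of the channel noise.

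### 2.1 The origin

The next lemma is an entropic analogue of Kosut's wringing lemma [3], which refines the method of Dueck and Ahlswede. The square-root order obtained in this subsection is in the spirit of [3].

**Lemma 5.** Let $A,B$ be finite random variables and $\theta>0$. There is a finite $U$ with $I(U;AB)\le I(A;B)/\theta$ such that, given any value of $U$, the maximal correlation of $A$ and $B$ is at most $\theta$.

*Proof.* Minimize $I(A;B|U)+\theta I(U;AB)$. Comparison with constant $U$ gives the information bound.

Condition on $U=u$. Let $f(A)$ and $g(B)$ have mean zero, variance one and correlation $\rho>0$. For small $\xi$, generate a sign $G$ with $\mathbb E[G|A,B]=\xi(f+g)$. Up to $O(\xi^4)$, we have $I(G;AB)=\xi^2(1+\rho)$ and
$$I(G;A)=\tfrac{\xi^2}{2}\,\mathbb E\big[\mathbb E[f+g|A]^2\big]\ge\tfrac{\xi^2}{2}(1+\rho)^2,$$
and likewise for $B$. Appending $G$ to $U$ cannot lower the objective, so
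$$I(G;A)+I(G;B)-I(G;AB)=I(A;B)-I(A;B|G)\le\theta I(G;AB).$$
Letting $\xi\to0$ gives $\rho\le\theta$. ∎

Suppose that $\mathbf X_1$ is a function of $A$ and $\mathbf X_2$ a function of $B$. Let $p$ be the law of $X_{(t)}$ given $U=u$, and let $q=p_1\times p_2$ be the product of its marginals. The correlation bound gives $|p(x)-q(x)|\le\theta\sqrt{q(x)}$. Since $\sqrt z\log(1/z)<1$, every function $F$ with $0\le F\le\log(1/q)$ on the support of $q$ satisfies
$$\mathbb E_pF\le\mathbb E_qF+m\theta.$$

Apply this to $F_q$, to $D\big(W_x\|\sum_{x_1'}p_1(x_1')W_{x_1',x_2}\big)$, and to the symmetric expression. Their means under $q$ equal $I(X_1X_2;Y)$, $I(X_1;Y|X_2)$ and $I(X_2;Y|X_1)$ computed under $q$. Their means under $p$ are upper bounds on the same quantities computed under $p$. So replacing $p$ by $q$ lowers each of the three mutual informations by at most $m\theta$.

First take $(A,B)=(\mathbf X_1,\mathbf X_2)$. Use $I(\mathbf X;\mathbf Y)\le I(U;\mathbf X)+\sum_tI(X_{(t)};Y_t|U)$ and optimize $\theta$. For every input law this gives
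$$I(\mathbf X;\mathbf Y)\le nC+2\sqrt{mn\,I(\mathbf X_1;\mathbf X_2)}.\tag{2}$$

Next take codes with vanishing error, and put $A=(M_1,Z_1)$ and $B=(M_2,Z_2)$. Then $I(A;B)=H(Z_1|M_1)+H(Z_2|M_2)\le n|c|$. By Fano's inequality,
$$\log N_1=I(M_1;BU)+H(M_1|BU)\le n|c|+\frac{n|c|}\theta+\sum_tI(X_{1t};Y_t|X_{2t}U)+o(n).$$
The same argument bounds $\log N_2$, and
$$\log N_1N_2\le \frac{n|c|}\theta+\sum_tI(X_{(t)};Y_t|U)+o(n).$$

Replace each conditional input law by the product of its marginals, and treat $(t,U)$ as a time-sharing variable. The rates then satisfy the three classical MAC constraints with slack $|c|+|c|/\theta+m\theta+o(1)$. Optimizing $\theta$ gives
$$\Psi(a,c)\le\Psi(a,0)+|c|+2\sqrt{m|c|}.\tag{3}$$

### 2.2 Moving capacity between the output links

The next lemma is what resolves the open case.

**Lemma 6.** $\Psi(a,(c_1,c_2))\le\Psi(a,(c_1+c_2,0))+c_2$, and symmetrically.

*Proof.* Assume $c_2>0$. Take codes for $(a,c)$ with rates $(R_1,R_2)$ and errors $\varepsilon_n\to0$. Put $J=n\lfloor e^{nc_2}\rfloor$. If $R_1>c_2$, fix $0<R<R_1-c_2$ and put
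$$N'=\lfloor e^{n\min(R,a_1)}\rfloor,\qquad N''=\lfloor e^{n(R-a_1)^+}\rfloor.$$
Otherwise put $N'=N''=1$.

Draw $S^0$ and $S^{i,l}$, for $i\le N'$ and $l\le J$, independently with the law of $S_1$. Given these, draw $M^{i,l,k}$, for $k\le N''$, independently and uniformly from $\varphi_1^{-1}(S^{i,l})$.

In the new code, encoder 1 has message $(i,k)$ and encoder 2 keeps $M_2$.

- Encoder 2 sends $S_2$ to the facilitator. It transmits as if it had received $z=\psi_2(S^0,S_2)$.
- Encoder 1 sends $i$ to the facilitator.
- The facilitator finds the first $l$ with $\psi_2(S^{i,l},S_2)=z$. It sends $l$ and $\psi_1(S^{i,l},S_2)$ to encoder 1.
- Encoder 1 transmits as in the old code, with message $M^*=M^{i,l,k}$.
- The decoder runs the old decoder and looks up $(i,k)$ from $M^*$.

Let $p(z)$ be the law of $z$ given $M_2$. The search fails with probability $\mathbb E\sum_zp(z)(1-p(z))^J\le1/n$.

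If the list were infinite, the selected $S^{i,l}$ would have the law of $S_1$ and be independent of $M_2$. The pair $(M^*,M_2)$ would then be uniform. So the probability that the search succeeds and the old decoder errs is at most $\varepsilon_n$.

It remains to bound the probability that $M^*$ appears elsewhere in the table. This matters only if $N'N''>1$.

- An entry $(i,l',k')$ with $l'<l$ has a different value of $\varphi_1$, so it cannot equal $M^*$.
- The other entries with $(i',l')\ne(i,l)$ are uniform and independent of $M^*$. They contribute at most $N'N''J/N_1\to0$.
- The entries $(i,l,k')$ with $k'\ne k$ contribute at most $(N''-1)\,\mathbb E\big[1/\#\varphi_1^{-1}(S_1)\big]\le(N''-1)e^{na_1}/N_1\to0$.

Fix a good realization of the table and of $S^0$. The facilitator uses at most $ne^{n(c_1+c_2)}$ output values, and $o(n)$ idle channel uses absorb the factor $n$. Hence $((R_1-c_2)^+,R_2)\in\mathscr C(a,(c_1+c_2,0))$. ∎

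### 2.3 Completing the proof

To reduce $a_1$ by $\beta$, split the range of $\varphi_1$ into $L\le3e^{n\beta}$ groups, each fitting the smaller link. Groups whose preimage has fewer than $N_1/(2L)$ messages have total probability at most 1/2. So some other group has conditional error at most $2\varepsilon_n$. Restricting to it costs rate at most $\beta$. The same holds for $a_2$, and therefore
$$|\Psi(a,c)-\Psi(a',c)|\le|a-a'|.$$

Now fix $a$ and omit it. For $r>0$, the function $f(x)=\Psi(r-x,x)$ is concave on $[0,r]$. Lemma 6 gives $f(x)\le f(0)+x$ and $f(x)\le f(r)+r-x$. By concavity, all chord slopes of $f$ lie in $[-1,1]$.

Suppose $s=|c|\ge s'=|c'|$ and $s>0$. Put $c''=(s'/s)c$. The slope bound gives
$$|\Psi(c'')-\Psi(c')|\le|c''-c'|/2\le\Delta.$$
Concavity and (3) give
$$0\le\Psi(c)-\Psi(c'')\le(1-s'/s)(s+2\sqrt{ms}).$$
Since $s-s'\le\min(\Delta,s)$, Theorem 1 follows. ∎

## 3. A decomposition of input laws

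In Sections 3–5 we assume (P) and (I). Implied constants depend only on $W$, and on $\varepsilon$ where it appears.

The plan is to split any input law, at small cost, into well-concentrated pieces. Any remaining lack of concentration in a piece is paid for by a loss of output entropy.

### 3.1 Single-letter facts

For a product law $q=p_1\times p_2$, write
$$F_q(x)=I(q)+\alpha_q(x_1)+\beta_q(x_2)+d_q(x).$$
Here $\alpha_q$ and $\beta_q$ have mean zero, and $d_q$ has mean zero in each variable for every value of the other. By (P), these functions are bounded and continuous in $q$. For every joint law $p$,
$$I(p)=\mathbb E_pF_q-D(pW\|qW).\tag{4}$$
Take $p=p_1'\times p_2'$ and use $I(p)\le C$. This gives
$$\mathbb E_{p_1'}\alpha_q+\mathbb E_{p_2'}\beta_q\le C-I(q)+O\big(\|p_1'-p_1\|^2+\|p_2'-p_2\|^2\big).\tag{5}$$
In particular, if $q\in\mathcal P^*$, then $\alpha_q$ and $\beta_q$ vanish on the supports of $p_1$ and $p_2$.

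### 3.2 Noisy copies of the inputs

By (I) and linear algebra, for each $z\in\mathcal X_j$ there is a function $g_z$ with $\sum_yW(y|x)g_z(y)=1\{x_j=z\}$. Let $\bar g$ be the average of these functions over $z$. For a small fixed $\tau\in(0,1)$,
$$\kappa_j(z|y)=1/|\mathcal X_j|+\tau\big(g_z(y)-\bar g(y)\big)$$
is a channel. The composition of $W$ with $\kappa_j$ is
$$\nu_j(z|x_j)=\tau1\{z=x_j\}+(1-\tau)/|\mathcal X_j|.$$
So the receiver can simulate a noisy copy of either input alone.

For a law $P$ of $\mathbf X$, let $P_j$, $p_t$ and $p_{jt}$ be the laws of $\mathbf X_j$, $X_{(t)}$ and $X_{jt}$. Put $q_t=p_{1t}\times p_{2t}$, and abbreviate $d_t=d_{q_t}$, and likewise $\alpha_t,\beta_t$. A tilde denotes passage through $\nu_j$, letter by letter. Define
$$\pi_j=\prod_t\tilde p_{jt},\qquad L_j=\log\frac{\tilde P_j}{\pi_j},\qquad \ell_j(\mathbf x_j)=\mathbb E[L_j(\tilde{\mathbf X}_j)|\mathbf X_j=\mathbf x_j],$$
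$$T_j=D(\tilde P_j\|\pi_j),\qquad T=T(P)=T_1+T_2\le n\log m.$$

Since $\nu_j$ is positive, changing one letter changes $L_j$ by $O(1)$. Data processing through $\kappa_j$ gives
$$I(\mathbf X;\mathbf Y)=\sum_tI(p_t)-D\Big(P_{\mathbf Y}\Big\|\prod_tP_{Y_t}\Big)\le\sum_tI(p_t)-T/2.\tag{6}$$

### 3.3 The decomposition

Low-information decompositions into concentrated measures appear in work of Austin [7] and Eldan [8]. We need one in which the concentration constant of each piece is controlled by that piece's own $T$.

**Lemma 7.** For every law of $\mathbf X$ and every $h>0$, there is a finite $U$ with
$$I(\mathbf X_1;\mathbf X_2|U)\le I(\mathbf X_1;\mathbf X_2),\qquad I(U;\mathbf X)\le h\log\Big(1+\frac{n\log m}{h}\Big),$$
such that each conditional law $P$ has the following properties. Put $T=T(P)$ and $\Lambda=2\tau^{-2}(3+T/h)$.

(i) For $j=1,2$ and every law $P_j'$, we have $\sum_t\|p_{jt}'-p_{jt}\|^2\le\Lambda D(P_j'\|P_j)$.

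(ii) If $P=P_1\times P_2$ and $T_j\ge T/2$, then $P\{\ell_j(\mathbf X_j)<T/8-h\}\le e^{-h/100}$.

*Proof.* Minimize
$$\mathbb E\log\big(T(P_{\mathbf X|U})+h\big)+I(U;\mathbf X)/h$$
subject to $I(\mathbf X_1;\mathbf X_2|U)\le I(\mathbf X_1;\mathbf X_2)$. Comparison with constant $U$ gives the bound on $I(U;\mathbf X)$.

Fix a conditional law $P$ and a law $P_j'\ll P_j$. Extend $P_j'$ to $P'$ by keeping the conditional law of the other word. Put $D=D(P'\|P)=D(P'_j\|P_j)$. Expanding the definition of $T$ gives
$$T(P')=\mathbb E_{P'}[\ell_1+\ell_2]+\sum_{i=1}^2\Big[D(\tilde P_i'\|\tilde P_i)-\sum_tD(\tilde p_{it}'\|\tilde p_{it})\Big].\tag{7}$$
Define
$$H=T+h,\qquad r=\frac{\mathbb E_{P'}[\ell_1+\ell_2]+h}{H},\qquad z=\frac{T(P')+h}{H},\qquad \Sigma=\sum_tD(\tilde p_{jt}'\|\tilde p_{jt}).$$
By (7) and data processing,
$$z\le r+(2D-\Sigma)/H.\tag{8}$$

For small $\xi>0$, split $P=\xi P'+(1-\xi)P^\xi$. The label of this split can be generated from $\mathbf X_j$ alone. Conditioning on it therefore does not increase $I(\mathbf X_1;\mathbf X_2)$, so the split respects the constraint.

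The label has mutual information $\xi D+O(\xi^2)$ with $\mathbf X$. By (7) applied to $P^\xi$,
$$\log(T(P^\xi)+h)=\log H-\xi(r-1)+O(\xi^2).$$
Minimality, to first order in $\xi$, now gives
$$r-1\le\log z+D/h.\tag{9}$$

Combine (8) and (9) with $\log z\le z-1$. This gives $\Sigma\le(3+T/h)D$. Since $\|\tilde p_{jt}'-\tilde p_{jt}\|=\tau\|p_{jt}'-p_{jt}\|$, Pinsker's inequality proves (i).

Using $\log z\le2z-1-\log2$ instead gives $r\ge\log2-5D/h$. Suppose (ii) fails, and let $P_j'$ be $P_j$ conditioned on the event in (ii). Then $D\le h/100$, so $r>0.64$. But the other word keeps its law, so $rH<(T/8-h)+T/2+h\le5H/8$. This is a contradiction. ∎

Property (i) has three consequences. For any finite random variable $Z$ and any functions $f_t$,
$$\sum_t\mathbb E\|P_{X_{jt}|Z}-p_{jt}\|^2\le\Lambda I(Z;\mathbf X_j),\tag{10}$$
$$\operatorname{Var}\sum_tf_t(X_{jt})\le\Lambda\sum_t\|f_t\|_\infty^2,\tag{11}$$
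$$\operatorname{Var}\sum_tf_t(X_{(t)})\le2\Lambda\sum_t\|f_t\|_\infty^2\quad\text{if }P=P_1\times P_2.\tag{12}$$

For (10), average (i) over the conditional laws given $Z$. For (11), let $G$ be the centered sum and apply (i) to $P_j'=(1+\xi G)P_j$. The mean of $G$ moves by $\xi\operatorname{Var}G$, while $D(P_j'\|P_j)\le\xi^2\operatorname{Var}G$, and Cauchy–Schwarz gives the claim. For (12), condition on $\mathbf X_2$ and apply (11) to both terms in the law of total variance.

## 4. The exact gain from cooperation

**Proposition 8.** There is a function $\eta(\theta)\ge0$, tending to zero as $\theta\to0$, such that for all small $\theta>0$, all $n$ and all input laws,
$$I(\mathbf X;\mathbf Y)\le nC+\frac{I(\mathbf X_1;\mathbf X_2)}\theta+\frac{n\theta}2\big(V_1+\eta(\theta)\big).$$

*Proof.* Apply Lemma 7 with $h=n\theta^{3/2}$. Then $I(U;\mathbf X)=O(n\theta^{3/2}\log(1/\theta))$. Since $I(\mathbf X;\mathbf Y)\le I(U;\mathbf X)+I(\mathbf X;\mathbf Y|U)$, it suffices to prove the bound for each conditional law $P$.

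Put $D=I(\mathbf X_1;\mathbf X_2)$ under $P$. If $D>4m\theta^2n$, the bound follows from (2). So assume $D=O(n\theta^2)$. Put $E=T+n\theta$. Then $\Lambda=O(E/h)$, and hence
$$\Lambda n\theta^2=O(\theta^{1/2}E).\tag{13}$$
We will prove that
$$\sum_t\mathbb E_{p_t}d_t\le\frac D\theta+\frac\theta2\sum_t\mathbb E_{q_t}d_t^2+O(\theta^{1/4}E).\tag{14}$$

*Step 1: a tilted noisy copy.* Let $\bar d_t(x_2)$ be the uniform average of $d_t(\cdot,x_2)$. Put
$$g_t(z,x_2)=\frac{d_t(z,x_2)-(1-\tau)\bar d_t(x_2)}\tau.$$
Under $z\sim\nu_1(\cdot|x_1)$, this has mean $d_t(x)$. Call its variance $v_t(x)$. The function $g_t$ is bounded, it has mean zero in each variable under $\tilde p_{1t}\times p_{2t}$, and
$$\mathbb E_{\tilde p_{1t}\times p_{2t}}g_t^2=\mathbb E_{q_t}[d_t^2+v_t].$$

Given $\mathbf X=\mathbf x$, draw the letters of a word $\mathbf Z$ independently with laws
$$\nu_1(z|x_{1t})\Big(1+\theta\big[g_t(z,x_{2t})-d_t(x_{(t)})\big]\Big).$$
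Put $v=\sum_t\mathbb E_{p_t}v_t$. Then
$$\sum_t\mathbb E\,g_t(Z_t,X_{2t})=\sum_t\mathbb E_{p_t}d_t+\theta v.\tag{15}$$
Compare the law of $(\mathbf X,\mathbf Z)$ with $P_1\times P_2$ followed by the untilted channel $\nu_1$, and then discard $\mathbf X_1$. Data processing gives
$$I(\mathbf Z;\mathbf X_2)+D(P_{\mathbf Z}\|\tilde P_1)\le D+\frac{\theta^2}2v+O(n\theta^3)=O(n\theta^2).\tag{16}$$

*Step 2: the letters of $\mathbf Z$ are nearly independent.* Let $r_t$ be the conditional law of $Z_t$ given $Z_1,\dots,Z_{t-1}$. We can couple $\mathbf Z$ with $\tilde{\mathbf X}_1$ so that they differ in $O(n\theta)$ letters on average. Hence $\mathbb EL_1(\mathbf Z)\le T_1+O(n\theta)$. By Pinsker's inequality, the chain rule and (16),
$$\sum_t\mathbb E\|r_t-\tilde p_{1t}\|^2\le2D(P_{\mathbf Z}\|\pi_1)=2D(P_{\mathbf Z}\|\tilde P_1)+2\mathbb EL_1(\mathbf Z)=O(E).\tag{17}$$

*Step 3: a lower bound on $I(\mathbf Z;\mathbf X_2)$.* Write $r_t[f]=\sum_zr_t(z)f(z,X_{2t})$. Apply the variational formula for divergence, with test function $\theta g_t(\cdot,X_{2t})$, to each term of the chain rule. Using $\log y\le y-1$, we get
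$$I(\mathbf Z;\mathbf X_2)\ge\sum_t\mathbb E\Big[\theta g_t(Z_t,X_{2t})-\theta r_t[g_t]-\frac{\theta^2}2r_t[g_t^2]\Big]-O(n\theta^3).\tag{18}$$

Since $g_t$ is centered in both variables,
$$\mathbb E\,r_t[g_t]=\mathbb E\sum_{z,b}(r_t-\tilde p_{1t})(z)\,(P_{X_{2t}|\mathbf Z}-p_{2t})(b)\,g_t(z,b).$$
By Cauchy–Schwarz with (10), (13), (16) and (17),
$$\sum_t\mathbb E\,r_t[g_t]=O\big(\sqrt{E\cdot\Lambda n\theta^2}\big)=O(\theta^{1/4}E).$$

Next, (10) with $Z=\mathbf X_1$ and convexity give $\sum_t\|p_t-q_t\|^2\le\Lambda D=O(E)$. Together with (17), this yields
$$\sum_t\mathbb E\,r_t[g_t^2]=\sum_t\mathbb E_{q_t}d_t^2+v+O(\sqrt{nE}).$$

Insert these two estimates and (15) into (18), and compare with (16). The terms in $v$ cancel exactly. Divide by $\theta$, and note that $\theta\sqrt{nE}\le\theta^{1/2}E$ and $n\theta^2\le\theta E$. This proves (14).

*Step 4: conclusion.* The laws $p_t$ and $q_t$ have the same marginals, so (4) gives $I(p_t)\le I(q_t)+\mathbb E_{p_t}d_t$. By (6) and (14),
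$$I(\mathbf X;\mathbf Y)\le\frac D\theta+n\max_q\Big[I(q)+\frac\theta2\mathbb E_qd_q^2\Big]-\frac T2+O\big(\theta^{1/4}(T+n\theta)\big).$$
For small $\theta$, the last two terms total at most $O(n\theta^{5/4})$. By compactness, the maximizing product laws approach $\mathcal P^*$ as $\theta\to0$. So the maximum is at most $C+\theta V_1/2+o(\theta)$. ∎

**Proof of Theorem 2.** Proposition 8 gives
$$\sigma(\delta)\le C+\delta/\theta+\theta(V_1+\eta(\theta))/2.$$
Take $\theta=\sqrt{2\delta/V'}$ with any fixed $V'>V_1$. Let $\delta\to0$ and then $V'\downarrow V_1$. This shows $\sigma(\delta)\le C+\sqrt{2V_1\delta}+o(\sqrt\delta)$.

The matching lower bound is known [2], and is trivial if $V_1=0$. Otherwise take $q\in\mathcal P^*$ attaining $V_1$, and put $p=(1+\theta d_q)q$. This law has the marginals of $q$. It has $I(X_1;X_2)=\theta^2V_1/2+O(\theta^3)$, and (4) gives $I(p)=C+\theta V_1-O(\theta^2)$. Now apply (1). ∎

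**Proof of the bound in Theorem 3(b).** Put $\gamma=(1-\varepsilon)/2$. At least a fraction $\gamma$ of the message pairs are decoded correctly with probability at least $\gamma$. Among them, choose a set $\mathcal G$ of size $N\ge\gamma N_1N_2/K$ on which the facilitator's symbol is constant. Make the message pair uniform on $\mathcal G$. Then
$$I(\mathbf X_1;\mathbf X_2)\le I(M_1;M_2)\le\log(K/\gamma).$$

We now use an argument of Polyanskiy and Verdú [9]. Put $\iota=\log\big(W^n(\mathbf Y|\mathbf X)/P_{\mathbf Y}(\mathbf Y)\big)$. Given $\mathbf X=\mathbf x$, let $D(\mathbf x)$ be its mean. Its conditional variance is $O(n)$, by (P) and the Efron–Stein inequality. So for some constant $b$, we have $\iota\le D(\mathbf x)+b\sqrt n$ with conditional probability at least $1-\gamma/2$.

Disjointness of the decoding sets gives $\Pr\{\text{correct},\ \iota\le\log N-s\}\le e^{-s}$. Therefore
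$$\Pr\{D(\mathbf X)+b\sqrt n\le\log N-s\}\le2e^{-s}/\gamma.$$
Integrating over $s\ge0$ yields $\log N\le I(\mathbf X;\mathbf Y)+O(\sqrt n)$.

Apply Proposition 8 with $\theta=\sqrt{2\log K/(nV')}$ and $V'>V_1$. Both $\sqrt n$ and $\log K$ are $o(\sqrt{n\log K})$, so letting $V'\downarrow V_1$ gives the bound. ∎

## 5. The dispersion

We now prove Theorem 3(a). Let $V_-$ and $V_+$ be the minimum and maximum of $V(q)$ on $\mathcal P^*$. Condition (I) implies $C>0$, and then (P) implies $V_->0$.

**Proposition 9.** Put $h=n^{2/5}$. For each $n$, let $P=P_1\times P_2$ satisfy (i) and (ii) of Lemma 7, and choose $j$ with $T_j\ge T/2$. Let $\mathbf Z$ be $\mathbf Y$ passed through $\kappa_j$, and put
$$\iota=\sum_t\log\frac{W(Y_t|X_{(t)})}{q_tW(Y_t)}.$$
Then for every real $r$,
$$\limsup_n\Pr\{\iota-L_j(\mathbf Z)^+\ge nC+r\sqrt n\}\le\max_{V_-\le V\le V_+}\big(1-\Phi(r/\sqrt V)\big).$$

*Proof.* Put $\Gamma=\sum_t(C-I(q_t))\ge0$, so that $\mathbb E\iota=nC-\Gamma$. We pass to subsequences freely.

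**Case 1: $\Gamma+T>n^{2/3}$.** By (12) and the independence of the channel noise,
$$\operatorname{Var}\iota=O(\Lambda n)=O(n+Tn^{3/5})=o\big((\Gamma+T)^2\big).$$
Given $\mathbf X$, the variable $L_j(\mathbf Z)$ has mean $\ell_j(\mathbf X_j)$. Its conditional variance is $O(n)$ by the Efron–Stein inequality. So by (ii), with probability tending to one,
$$\iota-L_j(\mathbf Z)^+\le nC-\Gamma-T/8+o(\Gamma+T)\le nC-n^{2/3}/9.$$
The probability in the statement therefore tends to zero.

**Case 2: $\Gamma+T\le n^{2/3}$.** Now $\Lambda=O(n^{4/15})$ and $\Lambda T=o(n)$. Write
$$\iota=nC-\Gamma+A+B+S+\Xi,$$
where $A=\sum_t\alpha_t(X_{1t})$, $B=\sum_t\beta_t(X_{2t})$ and $S=\sum_td_t(X_{(t)})$. Given $\mathbf X$, the remainder $\Xi$ is a sum of independent, centered, bounded variables. Call their variances $w_t(X_{(t)})$.

*The linear terms.* Let $A_0$ be the largest number with $\Pr\{A\ge A_0\}\ge1/n$, and define $B_0$ similarly. Let $P_1'$ and $P_2'$ be the laws conditioned on $\{A\ge A_0\}$ and $\{B\ge B_0\}$. Each has divergence at most $\log n$ from the original law. Summing (5) over $t$ and using (i) gives $A_0+B_0\le\Gamma+O(\Lambda\log n)$. Hence, with probability at least $1-2/n$,
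$$\iota\le nC+S+\Xi+o(\sqrt n).\tag{19}$$

*A central limit theorem for a noisy version of $S$.* We add noise and then remove it by deconvolution. Tan [5] uses deconvolution in a related way for the Gaussian MAC.

Take $g_t$ and $v_t$ from Section 4. We may assume that the averages over $t$ of $\mathbb E_{q_t}d_t^2$, $\mathbb E_{q_t}v_t$ and $\mathbb E_{q_t}w_t$ converge to limits $\bar s$, $\bar v$ and $\bar w$. Put
$$\tilde S=\sum_tg_t(\tilde X_{1t},X_{2t}).$$

Let $r_t$ now be the law of $\tilde X_{1t}$ given the earlier letters of $\tilde{\mathbf X}_1$. Then $\sum_t\mathbb E\|r_t-\tilde p_{1t}\|^2\le2T$. Since $\mathbf X_2$ is independent of $\tilde{\mathbf X}_1$, further conditioning on $\mathbf X_2$ does not change $r_t$. Reveal $\mathbf X_2$ first and then the letters of $\tilde{\mathbf X}_1$. In this filtration, $\tilde S$ is a martingale with bounded increments plus the drift
$$\sum_t\sum_z(r_t-\tilde p_{1t})(z)\,g_t(z,X_{2t}).$$

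Given $\tilde{\mathbf X}_1$, the drift is a centered sum of functions of the letters $X_{2t}$. By (11), its second moment is $O(\Lambda T)=o(n)$.

The martingale's conditional variances sum to
$$\sum_t\sum_z\tilde p_{1t}(z)\,g_t(z,X_{2t})^2+O\Big(\sum_t\|r_t-\tilde p_{1t}\|\Big).$$
Divided by $n$, this converges in probability to $\bar s+\bar v$, by (11) and $T=o(n)$. The martingale central limit theorem gives $\tilde S/\sqrt n\Rightarrow\mathcal N(0,\bar s+\bar v)$.

*Removing the noise.* Given $\mathbf X$, the difference $\tilde S-S$ is a sum of independent, centered, bounded variables with variances $v_t(X_{(t)})$. By (12), the average of these variances converges in probability to $\bar v$. Likewise, the average of the $w_t(X_{(t)})$ converges in probability to $\bar w$. Expanding the conditional characteristic functions gives, for each real $\zeta$,
$$\mathbb Ee^{i\zeta\tilde S/\sqrt n}=e^{-\zeta^2\bar v/2}\,\mathbb Ee^{i\zeta S/\sqrt n}+o(1),$$
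$$\mathbb Ee^{i\zeta(S+\Xi)/\sqrt n}=e^{-\zeta^2\bar w/2}\,\mathbb Ee^{i\zeta S/\sqrt n}+o(1).$$
Therefore $(S+\Xi)/\sqrt n\Rightarrow\mathcal N(0,\bar s+\bar w)$.

Finally, $\mathbb E_{q_t}[d_t^2+w_t]$ is a continuous function of $q_t$ that equals $V(q_t)$ on $\mathcal P^*$. Since $\Gamma=o(n)$, all but $o(n)$ of the $q_t$ lie in any given neighborhood of $\mathcal P^*$. Thus $\bar s+\bar w\in[V_-,V_+]$, and (19) finishes the proof. ∎

**Proof of the bound in Theorem 3(a).** Suppose that codes without cooperation have $\log N_1N_2\ge nC+r'\sqrt n$ for infinitely many $n$, where $r'>r>\sqrt{V_\varepsilon}\,\Phi^{-1}(\varepsilon)$.

Apply Lemma 7 to their input laws with $h=n^{2/5}$. The words are independent, so every conditional law has the form $P_1\times P_2$. Define $j$, $\iota$, $L_j$ and $\mathbf Z$ separately for each value $u$ of $U$. Let $Q_u=\prod_tq_tW$, and put $\iota_U=\log\big(P(U|\mathbf X)/P(U)\big)$.

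We use a variant of the Verdú–Han bound [10]. Consider the measure
$$\omega(u,\mathbf y,\mathbf z)=P(u)\,Q_u(\mathbf y)\,\kappa_j^n(\mathbf z|\mathbf y)\,e^{L_j(\mathbf z)^+}.$$
Its total mass is at most 2, because $\kappa_j^n$ maps $Q_u$ to $\pi_j$ and $e^{L_j^+}\le1+\tilde P_j/\pi_j$. On the event
$$\iota_U+\iota-L_j(\mathbf Z)^+\le\log N_1N_2-\log n,$$
the conditional probability of $(u,\mathbf y,\mathbf z)$ given the messages is at most $(N_1N_2/n)\,\omega(u,\mathbf y,\mathbf z)$. Summing over the disjoint decoding sets shows that this event and correct decoding occur together with probability at most $2/n$.

Also $\mathbb E\iota_U^+\le I(U;\mathbf X)+1=O(n^{2/5}\log n)$, so $\iota_U^+/\sqrt n\to0$ in probability. Therefore
$$\Pr\{\text{correct}\}\le\max_u\Pr\{\iota-L_j(\mathbf Z)^+\ge nC+r\sqrt n\mid U=u\}+o(1).$$
Apply Proposition 9 to the maximizing conditional laws. We have $r>\sqrt V\,\Phi^{-1}(\varepsilon)$ for every $V\in[V_-,V_+]$. So the upper limit of the right side is less than $1-\varepsilon$, and the codes eventually have error greater than $\varepsilon$. ∎

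**Equality under (N).** We use the achievability results of [2, Theorems 2 and 3, Lemmas 1 and 2]. For $q\in\mathcal P^*$ with $I(X_1;X_2|Y)>0$, they give
$$\log N^*(n,\varepsilon,1)\ge nC+\sqrt{nV(q)}\,\Phi^{-1}(\varepsilon)-O(\log n).$$
If such a $q$ attains $V_1$, they also give, in the range of (b),
$$\log N^*(n,\varepsilon,K)\ge nC+(\sqrt{2V_1}-o(1))\sqrt{n\log K}.$$

Under (N), we have $I(X_1;X_2|Y)>0$ unless one marginal of $q$ is a point mass. In that case, single-user random coding gives the first bound, and (5) gives $\operatorname{Var}_qF_q=0$. If $V_1=0$, the second bound follows from the first. This completes Theorem 3. ∎

## 6. Proof of Theorem 4

Let $k(\mu)$ be the divergence from uniform of a random sign with mean $\mu$. Then $\mu^2/2\le k(\mu)\le\mu^2$. Put $\epsilon_0=1/500$.

User 1 sends two signs $(s_1,b)$, and user 2 sends a sign $s_2$. The output is a pair of signs, conditionally independent given the input. The first has mean
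$$\mu(s)=(s_1+s_2+\sqrt2\,s_1s_2)/8.$$
The second is $b$ passed through a binary symmetric channel of capacity
$$\tfrac12-k(\mu(s))+\epsilon_0s_1s_2\in(0,\log2).$$
This channel satisfies (P), and $D(W_x\|\text{uniform})=\frac12+\epsilon_0s_1s_2$.

If a product law $q$ has $\mathbb Es_1=u$ and $\mathbb Es_2=v$, then
$$I(q)=\tfrac12+\epsilon_0uv-D(qW\|\text{uniform})\le\tfrac12+\epsilon_0uv-\frac{(u+v+\sqrt2\,uv)^2}{128}.$$
For $uv>0$, the last numerator is at least $(2-\sqrt2)^2uv$, which exceeds $128\epsilon_0uv$. So $I(q)\le1/2$ always, with equality exactly when $u=v=0$ and the output is uniform. Uniform inputs attain this. Hence $C=1/2$ and $V_1=\epsilon_0^2$.

Now use the channel twice. Let $s_1,s_2$ be uniform signs with correlation $\rho$. Send $s$ and then $-s$, with a fresh uniform $b$ each time.

At $\rho=0$ we have $\mathbb E\mu(s)=0$ and $\mathbb E[\mu(s)\mu(-s)]=(2-2)/64=0$. So the four output signs are independent and uniform. The output law is affine in $\rho$, and therefore
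$$I(\mathbf X;\mathbf Y)=1+2\epsilon_0\rho-O(\rho^2),\qquad I(\mathbf X_1;\mathbf X_2)=k(\rho)=\rho^2/2+O(\rho^4).$$
Choosing $k(\rho)=2\delta$ gives $\sigma(\delta)\ge C+2\epsilon_0\sqrt\delta-O(\delta)$. Now apply (1). ∎
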